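\documentclass{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[3]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Reff}{R_{\mathrm{eff}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Extremes of local times and cover times\\ for random walks on general networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the local times of the random walk on a finite network with its Gaussian free field $h$, at the scale on which their extremes fluctuate. Let $V$ be the vertex set, $n=\log|V|$, and $R$ the largest resistance from the root. Our only assumption on the network is that $\EE\max h$ is within $o(\sqrt R)$ of the union bound $\sqrt{Rn}$. This holds for regular trees, wired planar boxes, and all networks with a logarithmically correlated free field. We show that when the local time $t$ at the root is at least of order $Rn$, the extremes of the square root of the local times have asymptotically the same joint law as those of
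$\sqrt t+h-\frac14\sqrt{R/n}\,\log(1+\sqrt{Rn/t})$.
Thus every limit law for the maximum of $h$ passes to the local times, and every such law is a randomly shifted Gumbel distribution. Under a quantitative form of the assumption, we also identify the second-order term of the cover time: measured in local time at the root, it exceeds $(\max h)^2$ by $\frac12R\log n$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The extremes of logarithmically correlated Gaussian fields are now well understood. The centered maximum converges in law to a Gumbel distribution with a random shift for the branching random walk \cite{Ai}, for the planar discrete Gaussian free field \cite{BDZ,BL1}, and for a general class of such fields \cite{DRoZ}.

The generalized second Ray--Knight theorem \cite{EKMRS} links the local times of a reversible walk to the Gaussian free field (GFF) of the same network. One therefore expects the GFF to govern the maximal local time and the cover time. For the cover time this holds to leading order on general networks \cite{DLP,Di,Z}. Beyond the leading order the walk and the GFF disagree, as Ding and Zeitouni \cite{DZ} found on the binary tree. Finer results have been obtained for one family of graphs at a time, using the geometry of that family. Abe \cite{A18} found the limit law of the maximal local time on regular trees, with a centering different from that of the GFF; see \cite{BL2,AB25} for further results on trees. For planar walks at multiples of the cover time, see \cite{A15,AB22}. Second-order terms of two-dimensional cover times were found in \cite{BK,A21}. Limit laws for the cover time are known on the binary tree \cite{CLS,DRZ21}, on wired planar domains \cite{LS}, and on the two-dimensional torus \cite{Zh,DRZ26}.

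In this paper we show that the discrepancy between the walk and the GFF is an explicit deterministic quantity. It is given by the same formula on every network whose GFF nearly attains the union bound. No tree, lattice or multiscale structure is assumed.

We first fix notation. A network is a finite connected graph with vertex set $V$, positive conductances $c_{xy}$ on its edges, and a root $\rho$. Put $m(x):=\sum_yc_{xy}$ and $m(V):=\sum_xm(x)$. Let $X$ be the walk started at $\rho$ which waits an exponential time of mean one at $x$ and then jumps to $y$ with probability $c_{xy}/m(x)$. Set
\[
L_s(x):=\frac1{m(x)}\int_0^s1_{\{X_r=x\}}dr,\qquad
\tau(t):=\inf\{s:L_s(\rho)>t\},\qquad \ell_t:=L_{\tau(t)}.
\]
Let $G(x,y)$ be the expected local time at $y$ of the walk started at $x$ and killed at $\rho$. Then $R_x:=G(x,x)$ is the effective resistance between $\rho$ and $x$. The GFF $(h_x)_{x\in V}$ is the centered Gaussian field with covariance $G/2$. We write
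\[
n:=\log|V|,\qquad R:=\max_xR_x,\qquad H:=\max_xh_x,\qquad M:=\EE H .
\]
The union bound gives $\PP(H>y)\le e^{n-y^2/R}$ for $y\ge0$, and its exponential-moment form gives $M\le\sqrt{Rn}$. Finally, let
\begin{equation}\label{eq:shift}
\sigma(t):=\frac14\sqrt{\frac Rn}\,\log\Bigl(1+\sqrt{\frac{Rn}t}\,\Bigr).
\end{equation}
We consider sequences of networks and omit the index. Our main result is the following.

\begin{thm}\label{thm:main}
Take any sequence of networks with $|V|\to\infty$, any times $t$ with $\liminf t/(Rn)>0$, and any functions $u:V\to(-\infty,\infty]$ with $\min u\ge\sqrt{Rn}-o(\sqrt R)$. Then
\begin{equation}\label{eq:main}
\PP\Bigl(\sqrt{\ell_t(x)}\le\sqrt t-\sigma(t)+u(x),\ \forall x\in V\Bigr)-\PP\bigl(h_x\le u(x),\ \forall x\in V\bigr)\longrightarrow0 .
\end{equation}
\end{thm}

The function $u$ may vary arbitrarily from vertex to vertex. In particular, (\ref{eq:main}) compares the joint laws of the maxima over any family of subsets of $V$, so it controls the locations of the extremes as well as their heights. The admissible levels include the typical values of $H$ when
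\begin{equation}\label{eq:E}
\sqrt{Rn}-M=o(\sqrt R).
\end{equation}

\begin{cor}\label{cor:main}
Assume that $|V|\to\infty$, that (\ref{eq:E}) holds, and that $\liminf t/(Rn)>0$.\\
(i) We have
\[
\sup_{y\in\mathbb R}\Bigl|\PP\Bigl(\max_x\sqrt{\ell_t(x)}\le\sqrt t-\sigma(t)+y\Bigr)-\PP(H\le y)\Bigr|\longrightarrow0 .
\]
(ii) Suppose that $2\sqrt{n/R}\,(\max_x\sqrt{\ell_t(x)}-a)$ converges in law for some deterministic sequence $a$. Then the limit has distribution function $y\mapsto\EE\exp(-\Xi e^{-y})$ for a positive random variable $\Xi$.
\end{cor}

\begin{rem}\label{rem:examples}
\rm If $h$ is logarithmically correlated in the sense of \cite{DRoZ}, then $R$ is of order $n$ and $\sqrt{Rn}-M=O(\log n)$. So (\ref{eq:E}) holds, and any limit theorem for $H$ gives one for the maximal local time. Here are two examples with unit conductances.

On the $b$-ary tree of depth $k$, let $\sqrt t/k\to\theta\in(0,\infty]$. Then
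\[
\sigma(t)\to\frac1{4\sqrt{\log b}}\log\Bigl(1+\frac{\sqrt{\log b}}\theta\Bigr).
\]
Taking $u=\infty$ off the leaves and using \cite{Ai}, we recover the limit law of \cite{A18} for these $\theta$. The shift accounts exactly for the third term of the centering and the constant $\beta_*$ found there.

On the planar box of side $N$ with its boundary glued into $\rho$, the variable $H-m_N$ converges in law, where $m_N:=\pi^{-1/2}(\log N-\frac38\log\log N)$ \cite{BDZ}. Hence, for $t=\theta^2(\log N)^2/\pi$ with $\theta>0$, the variable $\max\sqrt{\ell_t}-\sqrt t-m_N$ converges in law to the same limit minus $\frac1{8\sqrt\pi}\log(1+1/\theta)$.
\end{rem}

We turn to the cover time $\tau_{\rm cov}$, the first time at which every vertex has been visited. Let $t_{\rm cov}$ be its largest expectation over starting points, and put $T:=L_{\tau_{\rm cov}}(\rho)$. We measure the defect in the union bound by
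\[
D:=\max\{2,\ \log n,\ n-M^2/R\}.
\]

\begin{thm}\label{thm:cover}
There is a universal constant $C$ such that, on every network with $D\le n^{1/12}$, one can couple $T$ and $H$ so that
\begin{equation}\label{eq:cover}
\EE\Bigl|T-H^2-\frac R2\log n\Bigr|\le CR\log D .
\end{equation}
Moreover,
\begin{equation}\label{eq:tcov}
\Bigl|\frac{t_{\rm cov}}{m(V)}-M^2-\frac R2\log n\Bigr|\le CR\log D .
\end{equation}
\end{thm}

\begin{rem}\label{rem:cover}
\rm If $M^2=R(n-\alpha\log n+O(1))$, then (\ref{eq:tcov}) reads
\[
t_{\rm cov}=m(V)R\,\bigl(n-(\alpha-\tfrac12)\log n+O(\log\log n)\bigr).
\]
Logarithmically correlated fields have $\alpha=3/2$. Thus the discrepancy found in \cite{DZ} occurs, with the same coefficient, on all such networks. In this situation the general estimate of \cite{Z} has an error of order $m(V)R\sqrt n$, which hides the second term.

Our results have limits. Theorem \ref{thm:main} does not treat $t=o(Rn)$, a range that \cite{A18,AB25} reach on trees. The planar torus rooted at a vertex does not satisfy (\ref{eq:E}). On the binary tree and on wired planar domains, the limit laws cited above are more precise than Theorem \ref{thm:cover}.
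\end{rem}

The paper is organized as follows. Section \ref{sec:prelim} collects facts on excursions and loops. In Section \ref{sec:gauss} we show that high points of the GFF form small, nearly uncorrelated clusters with Cox statistics. The tool is a Cameron--Martin shift around a high point, whose density is almost constant when the union bound is almost sharp. In Section \ref{sec:local} we show that the Ray--Knight theorem displaces the clusters of the local times by independent gamma variables, and we invert this displacement. In Section \ref{sec:cover} we compare the rates at which loops and excursions cover the last unvisited vertices. Section \ref{sec:proofs} proves the results stated above.

Several ideas have precedents. Gaussian fields that nearly attain the union bound were studied in \cite{Ch,DEZ}. Combining concentration with integration by parts goes back to \cite{GG}. The link between independent displacements and Cox processes is due to Liggett \cite{Li} and was applied to the GFF in \cite{BL1}. The Ray--Knight identity was used as a convolution to be inverted in \cite{AB22}, and to compare extremal landscapes in \cite{CLS,LS,AB25,Zh}. Comparing two partial derivatives through pivotal objects is a method from percolation \cite{AG}.

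We write $C,c$ for positive constants that may change from line to line. They are universal in Section \ref{sec:cover} and in the proof of Theorem \ref{thm:cover}. ``With high probability'' means with probability tending to one along the sequence of networks. Multiplying all conductances by a constant, \emph{we assume from now on that $R=1$.}

\section{Preliminary lemmas}\label{sec:prelim}

This section gathers the tools used in both parts of the paper. Put $V^\circ:=V\setminus\{\rho\}$. The effective resistance $\Reff$ is a metric, and
\begin{equation}\label{eq:green}
0\le G(x,y)=\tfrac12\bigl(R_x+R_y-\Reff(x,y)\bigr)\le R_x .
\end{equation}
Consequently $|G(x,z)-G(y,z)|\le\Reff(x,y)$, and the function $(x,y)\mapsto R_x-G(x,y)$ satisfies the triangle inequality. The walk from $y$ hits $x$ before $\rho$ with probability $G(x,y)/R_x$. The density of $h$ is proportional to $e^{-\mathcal E(h)}$, where
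\[
\mathcal E(f,g):=\sum_{\{y,z\}}c_{yz}(f(y)-f(z))(g(y)-g(z)),\qquad \mathcal E(f):=\mathcal E(f,f).
\]

\begin{thm}[\cite{EKMRS,Lu,Z}]\label{thm:iso}
For each $t>0$ one can couple $\ell_t$ with two copies $h,h'$ of the GFF so that $h'$ is independent of $\ell_t$,
\[
\ell_t(x)+(h'_x)^2=(\sqrt t+h_x)^2\quad\text{for all }x\in V,
\]
and $\sqrt t+h_x>0$ whenever $\ell_t(x)>0$.
\end{thm}

The identity in law is due to \cite{EKMRS}. The sign property comes from the metric graph construction of \cite{Lu} and \cite[Section 3]{Z}; see also \cite{LST}. We need it only for the cover time.

We identify excursions and loops with their local time fields on $V^\circ$. The field $\ell_t$ is the sum of a Poisson process of excursions $\omega$ from $\rho$, with intensity $t\nu$ for a finite measure $\nu$. For $B\subset V^\circ$, the mass $\nu(\omega\text{ hits }B)$ is the effective conductance between $\rho$ and $B$. It equals the sum of the entries of the inverse of $(G(x,y))_{x,y\in B}$.

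Let $\mu$ be the loop measure of the walk killed at $\rho$ \cite{LJ}. It is characterized by
\[
\int(1-e^{-\langle k,\gamma\rangle})\mu(d\gamma)=\log\det(I+Gk),\qquad k:V^\circ\to[0,\infty),
\]
where $k$ also denotes a diagonal matrix. Let $\Lambda_\theta$ be the sum of a Poisson process of loops with intensity $\theta\mu$, independent of the walk. Comparing Laplace transforms shows that $\Lambda_{1/2}$ has the law of $h^2$.

For $x\in V^\circ$, let $\Gamma^x_a$ be the local time field of the walk started at $x$, run until its local time at $x$ equals $a$, and conditioned not to hit $\rho$ by then. The process $a\mapsto\Gamma_a^x$ is nondecreasing, has independent stationary increments, and satisfies $\Gamma^x_a(x)=a$. The following facts are standard (see \cite{LJ}); we recall their proofs.

\begin{lem}\label{lem:dec}
Let $x\in V^\circ$ and $G_k:=(G^{-1}+k)^{-1}$.\\
(i) $\EE e^{-\langle k,\Gamma^x_a\rangle}=\exp\{-a(1/G_k(x,x)-1/R_x)\}$.\\
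(ii) Under $\nu(\cdot\mid\omega(x)>0)$, the field $\omega$ has the law of $\omega'+\Gamma^x_e$. Here $\omega',\Gamma^x,e$ are independent, $\omega'\ge0$, $\omega'(x)=0$, and $e$ is exponential with mean $R_x$.\\
(iii) The restriction of $\mu$ to $\{\gamma(x)>0\}$ is $\int_0^\infty\PP(\Gamma^x_a\in\cdot)\,e^{-a/R_x}\,da/a$.
\end{lem}
{\it Proof.}
The excursions away from $x$ form a Poisson process indexed by the local time at $x$, and those that reach $\rho$ have rate $1/R_x$. This gives (ii), with $\omega'$ the contribution of the path before its first and after its last visit to $x$.

Now kill the walk also at rate $k(y)$ per unit of local time at $y$. Its total local time at $x$ becomes exponential with mean $G_k(x,x)$. Hence $e^{-a/G_k(x,x)}=e^{-a/R_x}\EE e^{-\langle k,\Gamma_a^x\rangle}$, which is (i).

For (iii), put $\Phi(k):=\log\det(I+Gk)$. The loops that avoid $x$ have Laplace exponent
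\[
\lim_{s\to\infty}\bigl(\Phi(k+s1_x)-\Phi(s1_x)\bigr)=\Phi(k)+\lim_{s\to\infty}\log\frac{1+sG_k(x,x)}{1+sR_x}.
\]
So the other loops have exponent $\log(R_x/G_k(x,x))$. By (i) and Frullani's integral, the measure in (iii) has the same exponent.~$\Box$

\begin{lem}\label{lem:beta}
Let $S:=\ell_t+\Lambda_{1/2}$, and let $N_x$ be the number of excursions up to time $\tau(t)$ that hit $x\in V^\circ$. Given $N_x$, the variable $S(x)/R_x$ has the gamma law with shape $N_x+\frac12$ and scale $1$. Moreover,
\[
\EE\bigl[\Lambda_{1/2}(x)\mid S,N_x\bigr]=\frac{S(x)}{2N_x+1}.
\]
\end{lem}
{\it Proof.}
Condition on $N_x$. By Lemma \ref{lem:dec}, $g:=\Lambda_{1/2}(x)$ and $e:=\ell_t(x)$ are independent gamma variables with scale $R_x$ and shapes $\frac12$ and $N_x$. Given $(g,e)$, the field $S$ is the sum of $\Gamma^x_{g+e}$ and an independent field whose law depends only on $N_x$. The ratio $g/(g+e)$ is independent of $g+e$, and hence of $S$. Its mean is $1/(2N_x+1)$.~$\Box$

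\begin{lem}\label{lem:energy}
If $x\in V^\circ$ and $g$ is Lipschitz on $[0,R_x]$, then $\psi:=g(G(x,\cdot))$ satisfies $\mathcal E(\psi)\le\int_0^{R_x}g'(s)^2ds$.
\end{lem}
{\it Proof.}
The function $f:=G(x,\cdot)$ is the voltage of the unit current from $x$ to $\rho$. If $f(y)<f(z)$, then
$(\psi(z)-\psi(y))^2\le(f(z)-f(y))\int_{f(y)}^{f(z)}g'(s)^2ds$.
Multiply by $c_{yz}$ and sum over edges. The bound follows because the total current across each level $s\in(0,R_x)$ is one.~$\Box$

\section{Geometry of high points of the free field}\label{sec:gauss}

Our goal here is to describe the points at which $h$ comes close to a given ceiling $u$. Throughout this section and the next, $n\to\infty$ and
\begin{equation}\label{eq:setting}
n^{-1/4}\le\eps\to0,\qquad \max_x|u(x)-\sqrt n|\le\eps,\qquad r:=n^{-1/2}.
\end{equation}
Put $W:=\{x:R_x\ge1-10\eps r\}$ and
\[
Y(x):=2\sqrt n\,(h_x-u(x)),\qquad x\in W .
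\]
For fixed $K$ and large $n$, the inequality $Y(x)\ge-K$ implies $h_x\ge\sqrt n-2\eps$. The Gaussian tail bound gives
\begin{equation}\label{eq:first}
\sum_{x\in V}\PP(h_x\ge\sqrt n-2\eps)\le e^{4\eps\sqrt n},\qquad
\sum_{x\notin W}\PP(|h_x|\ge\sqrt n-2\eps)\le Ce^{-6\eps\sqrt n}\to0 .
\end{equation}

Call $A\subset W$ \emph{clustered} if any $x,y\in A$ satisfy $G(x,y)\ge1-7r$ or $G(x,y)\le7r$. Subsets of clustered sets are clustered. By the triangle inequality, for large $n$ the first alternative is an equivalence relation on $A$. We call its classes the \emph{clusters} of $A$.

Let $B(x):=\{y\in W:G(x,y)>1/2\}$. A \emph{peak} of a function $f$ on $W$ is a vertex $x$ that maximizes $f$ on $B(x)$. If $\{f\ge-K\}$ is clustered, then the peaks in this set are the maximizers of $f$ on its clusters. For the fields we consider, there are almost surely no ties above any fixed level once $n$ is large. Let $Y_1\ge Y_2\ge\cdots$ be the heights of the peaks of $Y$, padded with $-\infty$.

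\begin{prop}\label{prop:geometry}
Fix $K,K'>0$.\\
(i) $\PP\bigl(Y_1\le K',\ \{Y\ge-K\}\text{ is not clustered}\bigr)\to0$.\\
(ii) $\EE\bigl[\#\{i:Y_i\ge-K\};\,Y_1\le K'\bigr]\le e^{K+K'}+o(1)$.
\end{prop}

For $\lambda>1$, let $\mathcal U_\lambda$ be the set of continuous $v:\mathbb R\to(0,1]$ with $\sup_yv(y)e^{-\lambda y}<\infty$. Put $I(v):=\int v(y)e^{-y}dy$ and $v(-\infty):=0$. For a random nonincreasing sequence ${\bf y}$ in $[-\infty,\infty]$, write
\[
\Psi_{\bf y}(v):=\EE\Bigl[\prod_i(1-v(y_i));\,y_1<\infty\Bigr].
\]

\begin{prop}\label{prop:cox}
Suppose that $(Y_i)_i$ converges in law in $[-\infty,\infty]^{\mathbb N}$ to ${\bf y}$, and let $\lambda>1$. Then $\sum_ie^{\lambda y_i}<\infty$ almost surely on $\{y_1<\infty\}$. Moreover, there is a measure $Q$ on $[0,\infty)$, of mass at most one, such that for all $v\in\mathcal U_\lambda$ and $y\in\mathbb R$,
\begin{equation}\label{eq:cox}
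\Psi_{\bf y}(v)=\int e^{-zI(v)}Q(dz),\qquad \PP(y_1\le y)=\int\exp(-ze^{-y})\,Q(dz).
\end{equation}
\end{prop}

Both propositions rest on the next lemma. Its point is that the factor $e^s$ does not depend on the shape of the perturbation.

\begin{lem}\label{lem:CM}
Fix $s\in\mathbb R$ and $K>0$. For each $x\in W$, let $\psi_x:V\to\mathbb R$ satisfy $\psi_x(\rho)=0$, $\psi_x(x)=1$ and $\mathcal E(\psi_x)\le1/r$. Let $F_x:\mathbb R^W\to[0,1]$ be measurable, with $F_x(f)=0$ unless $|f(x)|\le K$. Then
\[
\sum_{x\in W}\EE F_x(Y+s\psi_x)=(e^s+o(1))\sum_{x\in W}\EE F_x(Y)+o(1).
\]
\end{lem}
{\it Proof.}
By the Cameron--Martin formula, $\EE F_x(Y+s\psi_x)=\EE[F_x(Y)J_x]$, where
\[
J_x:=\exp\Bigl\{\frac{s\,\mathcal E(h,\psi_x)}{\sqrt n}-\frac{s^2\mathcal E(\psi_x)}{4n}\Bigr\}.
\]
The variable $\mathcal E(h,\psi_x)$ has variance $\mathcal E(\psi_x)/2$, and its covariance with $h_x$ is $1/2$. Hence $\zeta_x:=\mathcal E(h,\psi_x)-h_x/R_x$ is a centered Gaussian variable independent of $h_x$, with variance at most $\sqrt n/2$.

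If $F_x(Y)>0$, then $|h_x-\sqrt n|\le2\eps$, so $J_x=\exp\{s+s\zeta_x/\sqrt n+o(1)\}$. This is $e^s+o(1)$ when $|\zeta_x|\le4\sqrt{\eps n}$. The opposite event has probability at most $2e^{-16\eps\sqrt n}$. By independence, (\ref{eq:first}) and the Cauchy--Schwarz inequality, its total contribution to either side is at most $Ce^{4\eps\sqrt n}e^{-8\eps\sqrt n}\to0$.~$\Box$

\medskip\noindent
{\it Proof of Proposition \ref{prop:geometry}.}
Put $d(x,y):=\min\{1,(R_x-G(x,y))/r\}$, which satisfies the triangle inequality. We use a narrow and a wide perturbation:
\[
\psi^-_x(y):=1-d(x,y),\qquad \psi_x^+(y):=\min\{1,G(x,y)/r\}.
\]
By Lemma \ref{lem:energy}, both satisfy the hypotheses of Lemma \ref{lem:CM}. Also $\psi^-_x\le\psi^+_x$, and $\psi_x^-$ vanishes on $W\setminus B(x)$.

(ii) If $Y_1\le K'$, then each peak $x$ with $Y(x)\ge-K$ maximizes $Y+(K+K')\psi^-_x$ on $W$. Apply Lemma \ref{lem:CM} with $F_x(f)$ the indicator that $x$ maximizes $f$ and $|f(x)|\le K+2K'$. Since $\sum_xF_x(Y)\le1$, the claim follows.

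(i) We may assume $K'=K$. Let $\mathcal C^\pm$ be the set of $x\in W$ such that $|Y(x)|\le K$ and
\[
Y(y)-Y(x)\le3K(1-\psi^\pm_x(y))\quad\text{for all }y\in W .
\]
Equivalently, $Y+3K\psi_x^\pm$ is maximal at $x$ and its maximum lies in $[2K,4K]$. Lemma \ref{lem:CM} gives
\[
\EE|\mathcal C^\pm|=e^{3K}\PP(2K\le Y_1\le4K)+o(1)
\]
for both signs. Since $\mathcal C^+\subset\mathcal C^-$, the two sets coincide with high probability. A point $x\in\mathcal C^+$ maximizes $Y$ on $\{G(x,\cdot)\ge r\}$. Hence distinct $x,x'\in\mathcal C^+$ satisfy $G(x,x')<r$.

Suppose now that $Y_1\le K$ and $Y(z)\ge-K$. As in Ekeland's variational principle, let $x$ maximize $Y(\cdot)-3Kd(z,\cdot)$ on $W$. Comparing with the value at $z$ gives $Y(x)\ge-K$ and $d(z,x)\le2/3$. For any $y\in W$,
\[
Y(y)-Y(x)\le3K\bigl(d(z,y)-d(z,x)\bigr)\le3Kd(x,y),
\]
so $x\in\mathcal C^-$. By (\ref{eq:green}), $\Reff(z,x)\le3r$ for large $n$.

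Thus, if $\mathcal C^-=\mathcal C^+$, every point of $\{Y\ge-K\}$ is within resistance $3r$ of a point of $\mathcal C^+$. Two points $z,z'$ attached to the same point of $\mathcal C^+$ satisfy $G(z,z')\ge1-7r$. Two points attached to different ones satisfy $G(z,z')\le7r$.~$\Box$

\medskip\noindent
{\it Proof of Proposition \ref{prop:cox}.}
By Proposition \ref{prop:geometry}(ii) and Fatou's lemma,
$\EE[\#\{i:y_i>-K\};y_1<K']\le e^{K+K'}$. This gives the summability.

We next prove a translation identity. Fix $s\in\mathbb R$ and a continuous, compactly supported $w:\mathbb R\to[0,1]$. Take $K\ge|s|$ so large that $w$ and $w(\cdot+s)$ are supported in $(1-K,K)$. Let $\Theta:[-\infty,\infty]^J\to[0,1]$ be a continuous function of $(a_j\vee(-K))_{j\le J}$ that vanishes if $a_1\ge K$ or $a_J\ge1-K$. Define
\[
F_x(f):=w(f(x))\,1_{\{x\text{ is a peak of }f\}}\,\Theta(\text{the $J$ highest other peak heights of }f),
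\]
and $A_w:=\sum_xF_x(Y)$. Then $A_w$ is a bounded continuous function of $Y_1,\dots,Y_{J+1}$, and it vanishes if $Y_1>K$.

Let $\psi_x:=g(G(x,\cdot))$, where $g=0$ on $[0,\frac14]$, $g=1$ on $[\frac12,1]$, and $g$ is linear in between. Suppose that $\{Y\ge-2K\}$ is clustered and contains $x$. On this set $\psi_x$ is the indicator of the cluster of $x$, and off this set $Y+s\psi_x<-K$. Therefore $\sum_xF_x(Y+s\psi_x)=A_{w(\cdot+s)}$ whenever $\{Y\ge-2K\}$ is clustered. Proposition \ref{prop:geometry}(i) and Lemma \ref{lem:CM} now give
\[
\EE A_{w(\cdot+s)}\le\sum_x\EE F_x(Y+s\psi_x)+o(1)=e^s\,\EE A_w+o(1).
\]
Applying this to $w(\cdot+s)$ and $-s$ gives the reverse inequality. So equality holds in the limit.

Fix $v\in\mathcal U_\lambda$. Take for $\Theta$ the product $\prod_{j\le J}(1-v_K(a_j))$ multiplied by continuous cutoffs in $a_1$ and $a_J$. Here $v_K\le v$ is continuous, vanishes below $-K$, and equals $v$ above $1-K$. Let $J\to\infty$ and then $K\to\infty$. The sums $A_w$ stay bounded, because
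\begin{equation}\label{eq:one}
\sum_ip_i\prod_{j\ne i}(1-p_j)\le1\qquad\text{for }p_i\in[0,1],
\end{equation}
and $v$ is bounded below on compact sets. Hence the Radon measure
\[
w\mapsto\EE\Bigl[\sum_iw(y_i)\prod_{j\ne i}(1-v(y_j));\,y_1<\infty\Bigr]
\]
is multiplied by $e^s$ when $w$ is replaced by $w(\cdot+s)$. It is therefore a constant multiple of $e^{-y}dy$.

Let $v_0,v_1\in\mathcal U_\lambda$ and $v_p:=(1-p)v_0+pv_1$. For $0<p<1$ we may differentiate $\Psi_{\bf y}(v_p)$ under the expectation, by (\ref{eq:one}). By the previous paragraph, the derivative is a multiple of $I(v_1)-I(v_0)$. Thus $\Psi_{\bf y}(v)=\phi(I(v))$ for some function $\phi:(0,\infty)\to[0,1]$.

If $v\le1/2$, the function $p\mapsto\prod_i(1-pv(y_i))$ has finite differences of alternating sign on $(0,2]$. The same then holds for $p\mapsto\phi(pI(v))$. Since $I(v)$ can be arbitrarily large, $\phi$ is completely monotone. Bernstein's theorem gives the first identity in (\ref{eq:cox}). The second follows by letting $v\to1_{(y,\infty)}$.~$\Box$

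\section{From the free field to the local times}\label{sec:local}

In this section we identify the highest peak of the local times. In addition to (\ref{eq:setting}), assume that $t\ge\delta n$ for a fixed $\delta>0$ and that
\begin{equation}\label{eq:beta}
\frac{\sqrt n}{\sqrt t+\sqrt n}\to\beta\in[0,1).
\end{equation}
Let $h'$ be a GFF independent of the walk, and put $S:=\ell_t+(h')^2$. By Theorem \ref{thm:iso} we may write $S=(\sqrt t+h)^2$. With high probability, $\min h>-\sqrt n-\sqrt t$. On this event, $\sqrt{S(x)}=\sqrt t+h_x$ at every $x$ where either side is at least $\sqrt t+\sqrt n-2\eps$. We may therefore redefine $Y$ as below without affecting Propositions \ref{prop:geometry}(i) and \ref{prop:cox}, or the tightness given by Proposition \ref{prop:geometry}(ii). For $x\in W$, set
\[
Y(x):=2\sqrt n\bigl(\sqrt{S(x)}-\sqrt t-u(x)\bigr),\qquad
Z(x):=2\sqrt n\bigl(\sqrt{\ell_t(x)}-\sqrt t-u(x)\bigr).
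\]
Clearly $Z\le Y$. Let $x_1,x_2,\dots$ be the peaks of $Z$, in decreasing order of their heights $Z_1,Z_2,\dots$, again padded with $-\infty$.

\begin{prop}\label{prop:transfer}
Suppose that $(Y_i)_i$ and $(Z_i)_i$ converge in law to ${\bf y}$ and ${\bf z}$. Put $c_\beta:=-\frac12\log(1-\beta)$. Then $z_1+c_\beta$ has the same law as $y_1$.
\end{prop}

We first show that a high point of $S$ cannot owe much of its height to $(h')^2$.

\begin{lem}\label{lem:tight}
Fix $K$, and let $x_*\in W$ be a vertex determined by $S$. Then the variables $(h'_{x_*})^21_{\{Y(x_*)\ge-K\}}$ are tight.
\end{lem}
{\it Proof.}
For large $n$, the inequality $Y(x)\ge-K$ implies $S(x)\ge t+n$. Let $\kappa:=(2+\delta)/(2+2\delta)<1$. Since $t\ge\delta n$, we have $\kappa(t+n)-n\ge t/2$. By Lemma \ref{lem:beta} and the exponential Markov inequality,
\[
\PP\bigl(\exists x\in W:\ S(x)\ge t+n,\ N_x\le c_1t\bigr)\le e^{-t/2}(1-\kappa)^{-c_1t-1/2}.
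\]
This tends to zero if $c_1=c_1(\delta)>0$ is small. Also $\max S\le c_2t$ with high probability, for some $c_2=c_2(\delta)$. Summing the identity of Lemma \ref{lem:beta} over the possible values of $x_*$, we get
\[
\EE\bigl[(h'_{x_*})^2;\ N_{x_*}>c_1t,\ S(x_*)\le c_2t\bigr]\le\frac{c_2}{2c_1}.\qquad\Box
\]

Fix $\lambda>1$ with $\lambda\beta<1$. Let $\xi$ have the gamma law with shape $\frac12$ and scale $1$, and define $\Pi v(y):=\EE v(y+\beta\xi)$. The operator $\Pi$ preserves $\mathcal U_\lambda$ and commutes with translations. Moreover,
\begin{equation}\label{eq:IPi}
I(\Pi v)=\EE e^{\beta\xi}\,I(v)=e^{c_\beta}I(v)=I(v(\cdot+c_\beta)).
\end{equation}

\begin{lem}\label{lem:displace}
In the setting of Proposition \ref{prop:transfer}, $\sum_ie^{\lambda z_i}<\infty$ almost surely on $\{z_1<\infty\}$, and $\Psi_{\bf y}(v)=\Psi_{\bf z}(\Pi v)$ for all $v\in\mathcal U_\lambda$.
\end{lem}
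{\it Proof.}
Pass to a subsequence along which $(Y_i)$, $(Z_i)$ and $((h'_{x_i})^2)$ converge jointly in law in the compact product space. Call the limit $({\bf y},{\bf z},(\xi_i))$. We have
\begin{equation}\label{eq:YZ}
Y(x)-Z(x)=\frac{2\sqrt n\,(h'_x)^2}{\sqrt{S(x)}+\sqrt{\ell_t(x)}}.
\end{equation}
This is at most $4(h'_x)^2$ if $Y(x)\ge-K$. It equals $(\beta+o(1))(h'_x)^2$ if both $Y(x)$ and $Z(x)$ lie in a fixed bounded interval. Lemma \ref{lem:tight}, applied to the maximizer of $Y$, thus shows that $\{y_1<\infty\}=\{z_1<\infty\}$ almost surely.

Fix $K'$ and put $A:=\{Z\ge-K'\}\subset\{Y\ge-K'\}$. On $\{Z_1\le K'\}$ the variable $Y_1$ is bounded above in probability. By Proposition \ref{prop:geometry} and (\ref{eq:first}), on this event and with high probability, $A$ is clustered and $|A|\le e^{5\eps\sqrt n}$. The number of its clusters is tight. These properties depend only on the walk, which is independent of $h'$. Condition on a walk that has them.

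Two points $x,y$ of the same cluster satisfy $\mathrm{Var}(h'_x-h'_y)\le7r$. So the largest oscillation of $h'$ on a cluster has expectation at most
\begin{equation}\label{eq:osc}
C\sqrt{r\cdot\eps\sqrt n}=C\sqrt\eps\to0 .
\end{equation}
At distinct peaks in $A$, the values of $h'$ have variance $\frac12+o(1)$ and covariance $o(1)$. Hence, given ${\bf z}$ with $z_1<\infty$, the $\xi_i$ with $z_i>-\infty$ are independent copies of $\xi$.

It remains to match the peaks. Fix $K$ and work on $\{Y_1\le K\}$. The number of peaks of $Y$ above $-K$ is tight. By Lemma \ref{lem:tight} and (\ref{eq:YZ}), all of them belong to $A$, except on an event whose probability tends to zero as $n\to\infty$ and then $K'\to\infty$. Assume that they do, that $K'>K$, and that $\{Y\ge-K'\}$ is clustered.

Each peak of $Y$ above $-K$ then maximizes $Y$ on a cluster of $A$, and distinct peaks lie in distinct clusters. Conversely, suppose that $Y$ exceeds $-K$ on a cluster of $A$. The cluster of $\{Y\ge-K'\}$ that contains it has a peak above $-K$. This peak lies in $A$, and hence in the given cluster. Finally, by (\ref{eq:YZ}) and (\ref{eq:osc}), the maximum of $Y$ on the cluster of $x_i$ is $Z_i+\beta(h'_{x_i})^2+o(1)$ in probability.

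Let $n\to\infty$, then $K'\to\infty$, then $K\to\infty$. On $\{z_1<\infty\}$, the finite $y_i$ are exactly the finite $z_i+\beta\xi_i$, counted with multiplicity. Both claims follow from this and Proposition \ref{prop:cox}.~$\Box$

\medskip\noindent
{\it Proof of Proposition \ref{prop:transfer}.}
By Lemma \ref{lem:displace}, (\ref{eq:IPi}) and (\ref{eq:cox}),
\begin{equation}\label{eq:equal}
\Psi_{{\bf z}+c_\beta}(\Pi v)=\Psi_{\bf y}(v(\cdot+c_\beta))=\Psi_{\bf y}(\Pi v),\qquad v\in\mathcal U_\lambda .
\end{equation}
We extend this identity by analytic continuation. Let $g:\mathbb R\to[0,1]$ be smooth, with bounded derivative, and equal to zero on a left half-line. Put
\[
v_0(y):=\tfrac12\min\{1,e^{\lambda y}\},\qquad v_1:=\Pi(g-\beta g'),\qquad g_0:=\Pi v_0 .
\]
The sum of two independent copies of $\xi$ is a standard exponential variable, so integration by parts gives $\Pi v_1=g$. Since $\lambda\beta<1$, there is $b<\infty$ with $|v_1-v_0|\le bv_0$. Hence $|g-g_0|\le bg_0$.

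For complex $\zeta=p+iq$, put $g_\zeta:=(1-\zeta)g_0+\zeta g$. On the domain $\{0<p<1,\ b^2q^2<1-p\}$ we have
\[
|1-g_\zeta|^2=(1-g_p)^2+q^2(g-g_0)^2\le1-(1-p)g_0+b^2q^2g_0^2\le1 .
\]
Also $|g_\zeta(y)|\le Ce^{\lambda y}$ there. The products that define $\Psi_{\bf y}(g_\zeta)$ and $\Psi_{{\bf z}+c_\beta}(g_\zeta)$ are therefore holomorphic in $\zeta$ and bounded by one. So their expectations are holomorphic on this domain.

For small real $\zeta>0$, the function $(1-\zeta)v_0+\zeta v_1$ belongs to $\mathcal U_\lambda$. For such $\zeta$ the two expectations agree by (\ref{eq:equal}). They thus agree on $(0,1)$, and by continuity at $\zeta=1$. Letting $g\uparrow1_{(y,\infty)}$ gives $\PP(z_1+c_\beta\le y)=\PP(y_1\le y)$ for every real $y$.~$\Box$

\section{Geometry of the uncovered set}\label{sec:cover}

We now prepare the proof of Theorem \ref{thm:cover}. Assume that $D\le n^{1/12}$. Since $D\ge\max\{2,\log n\}$, this forces $D\ge40$. Put
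\[
t_0:=n-D^2\ge n/2,\qquad t_1:=n+D .
\]

We interpolate between the walk and the GFF by adding loops. Fix $\eta>0$. Each loop $\gamma$ marks each $x\in V^\circ$ independently with probability $1-e^{-\gamma(x)/\eta}$. Let $U_{\theta,t}$ be the set of $x\in V^\circ$ that have $\ell_t(x)=0$ and are marked by no loop of $\Lambda_\theta$. Put $p(\theta,t):=\PP(U_{\theta,t}\ne\emptyset)$. Then $p(0,t)=\PP(T>t)$, and
\begin{equation}\label{eq:p}
p(\theta,t)=\EE\Bigl[1-\prod_{x:\,\ell_t(x)=0}\bigl(1-e^{-\Lambda_\theta(x)/\eta}\bigr)\Bigr].
\end{equation}
For nonempty $U\subset V^\circ$, the rates at which one excursion or one loop covers $U$ are
\[
\nu[U]:=\nu(\omega>0\text{ on }U),\qquad \mu[U]:=\int\prod_{x\in U}\bigl(1-e^{-\gamma(x)/\eta}\bigr)\mu(d\gamma).
\]
Set $\nu[\emptyset]=\mu[\emptyset]=0$. The loops that mark at least one vertex have finite intensity, so $p$ is smooth and
\begin{equation}\label{eq:russo}
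-\partial_tp=\EE\,\nu[U_{\theta,t}],\qquad-\partial_\theta p=\EE\,\mu[U_{\theta,t}].
\end{equation}
We compare these two derivatives. Call a nonempty set $U$ \emph{good} if $|U|\le e^{2D^2}$ and $G(x,y)\ge1-\eta$ for all $x,y\in U$.

\begin{prop}\label{prop:rates}
(i) For all $\eta>0$ and all $U$, we have $\mu[U]\le\log(1+1/\eta)\,\nu[U]$.\\
(ii) If $\eta=D^8/n$ and $U$ is good, then $\mu[U]\ge(\log n-C\log D)\,\nu[U]$.
\end{prop}

\begin{prop}\label{prop:uncovered}
Let $\eta=D^8/n$, $t\ge t_0$ and $\theta\ge0$. Then
\[
\EE\bigl[\nu[U_{\theta,t}];\ U_{\theta,t}\text{ is not good}\bigr]\le CD^{-3}.
\]
\end{prop}

\noindent
{\it Proof of Proposition \ref{prop:rates}.}
(i) Fix $x\in U$ and put $q(a):=\PP(\Gamma^x_a>0\text{ on }U)$. By Lemma \ref{lem:dec},
\[
\mu[U]\le\int_0^\infty q(a)\frac{1-e^{-a/\eta}}a\,e^{-a/R_x}da,\qquad
\nu[U]\ge\frac1{R_x^2}\int_0^\infty q(a)e^{-a/R_x}da .
\]
The function $q$ is nondecreasing, while $(1-e^{-a/\eta})/a$ is decreasing. Chebyshev's association inequality for the exponential law with mean $R_x$ gives $\mu[U]\le R_x\log(1+R_x/\eta)\,\nu[U]$. Now use $R_x\le1$.

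(ii) Note that $\eta\le D^{-4}$. For $x,y\in U$ and $k=\eta^{-1}1_y$,
\[
G_k(x,x)=R_x-\frac{G(x,y)^2}{\eta+R_y}\le1-\frac{(1-\eta)^2}{1+\eta}\le3\eta .
\]
Lemma \ref{lem:dec}(i) then gives $\EE e^{-\Gamma^x_a(y)/\eta}\le e^{-a/(4\eta)}$. For $a\ge a_0:=12D^2\eta$, the sum of these terms over $y\in U$ is at most $e^{-D^2}$. By Lemma \ref{lem:dec}(iii),
\[
\mu[U]\ge(1-e^{-D^2})\int_{a_0}^1e^{-2a}\frac{da}a\ge\log n-C\log D .
\]
The claim follows, because $\nu[U]\le1/R_x\le1/(1-\eta)$ and $\eta\log n\le1$.~$\Box$

\medskip\noindent
{\it Proof of Proposition \ref{prop:uncovered}.}
Write $U=U_{\theta,t}$. We have $\PP(x\in U)\le e^{-t/R_x}$, so
\begin{equation}\label{eq:EU}
\EE|U|\le e^{D^2}.
\end{equation}
Also $\nu[U]\le1/R_x$ for each $x\in U$.

Call $x$ \emph{low} if $R_x<1-\eta/8$. The function $s\mapsto se^{-ts}$ decreases on $[1,\infty)$. So the sets $U$ that contain a low vertex contribute at most
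\[
\sum_{x\text{ low}}R_x^{-1}e^{-t/R_x}\le2e^{n-t(1+\eta/8)}\le2e^{D^2-D^8/16}.
\]
For all other sets, $\nu[U]\le2$. By (\ref{eq:EU}), those with $|U|>e^{2D^2}$ contribute at most $2e^{-D^2}$.

Put $\Delta(U):=1-\min_{x,y\in U}G(x,y)$, and suppose that $U$ has no low vertex. If $\Delta(U)>1-D^{-3}$, choose $x,y\in U$ with $G(x,y)<D^{-3}$. The strong Markov property gives
\[
\nu[U]\le\frac{2G(x,y)}{R_xR_y}\le8D^{-3}.
\]

It remains to treat $\eta<\Delta(U)\le1-D^{-3}$. For $r\in[\eta,1)$, let $E_r$ be the event that $U$ is nonempty, has no low vertex, and satisfies $r/2<\Delta(U)\le r$. We claim that
\begin{equation}\label{eq:Er}
\PP(E_r)\le\frac{CD}{\sqrt{n\,r(1-r)}}.
\end{equation}
Sum (\ref{eq:Er}) over those $r=2^{-i}(1-D^{-3})$, $i\ge0$, that are at least $\eta$. The result is at most $CD^{5/2}/\sqrt n+CD/\sqrt{n\eta}\le CD^{-3}$. So the claim finishes the proof.

To prove (\ref{eq:Er}), we count in two ways the excursions that narrowly miss an uncovered vertex. Order $V^\circ$, and let $x_*(U)$ be the first element of $U$. Put $B_r(x):=\{y:G(x,y)\ge1-r\}$. Let $N(x)$ be the number of excursions up to time $\tau(t)$ that hit $B_r(x)$ and miss $x$. This is a Poisson variable independent of the event $\{x\in U\}$. Let $\lambda(x)$ be its mean.

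If $B_r(x)$ is nonempty, it contains $x$, and from any of its points the walk hits $x$ before $\rho$ with probability at least $(1-r)/R_x$. Hence $\nu(\omega\text{ hits }B_r(x))\le1/(1-r)$, and
\[
\lambda(x)\le t\Bigl(\frac1{1-r}-1\Bigr)=:\bar\lambda .
\]
Let $\mathcal N:=N(x_*(U))-\lambda(x_*(U))$, with $\mathcal N:=0$ if $U$ is empty. Since $\bar\lambda\ge t\eta\ge D^2$, the number $\alpha:=D/\sqrt{\bar\lambda}$ is at most one. By (\ref{eq:EU}),
\[
\EE e^{\alpha\mathcal N}\le1+\sum_x\PP(x\in U)\,\EE e^{\alpha(N(x)-\lambda(x))}\le1+e^{D^2+\alpha^2\bar\lambda}\le e^{3D^2}.
\]
Jensen's inequality therefore gives
\begin{equation}\label{eq:Nupper}
\EE\mathcal N\le3D\sqrt{\bar\lambda}.
\end{equation}

For a lower bound, write $U\setminus\omega$ for the set of vertices of $U$ missed by $\omega$. The Mecke formula for the Poisson process of excursions \cite[Theorem 4.1]{LP} gives
\[
\EE[N(x_*(U));U\ne\emptyset]=t\int\PP\bigl(U\setminus\omega\ne\emptyset,\ \omega\text{ hits }B_r(x_*(U\setminus\omega))\bigr)\nu(d\omega).
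\]
If $\omega$ misses $x_*(U)$, then $x_*(U\setminus\omega)=x_*(U)$. These excursions contribute exactly $\EE[\lambda(x_*(U));U\ne\emptyset]$. On $E_r$, every $\omega$ that hits $x_*(U)$ and misses another vertex of $U$ also contributes, because $x_*(U)\in B_r(y)$ for all $y\in U$.

We bound the measure of the latter excursions from below. On $E_r$, two points of $U$ are at resistance at least $r-\eta/4\ge3r/4$, by (\ref{eq:green}). So with $x:=x_*(U)$, some $z\in U$ has $\Reff(x,z)\ge3r/8$. Again by (\ref{eq:green}), $R_z-G(x,z)\ge r/8$. Subtracting the conductance from $\rho$ to $z$ from the conductance from $\rho$ to $\{x,z\}$, we find
\[
\nu(\omega(x)>0,\ \omega(z)=0)=\frac{(R_z-G(x,z))^2}{R_z\bigl(R_xR_z-G(x,z)^2\bigr)}\ge\frac{(r/8)^2}{2r}=\frac r{128}.
\]
Thus $\EE\mathcal N\ge tr\,\PP(E_r)/128$. Together with (\ref{eq:Nupper}), this proves (\ref{eq:Er}).~$\Box$

\section{Proof of Theorem \ref{thm:main}, Corollary \ref{cor:main} and Theorem \ref{thm:cover}}\label{sec:proofs}

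We now combine the estimates of the previous sections.

\medskip\noindent
{\it Proof of Theorem \ref{thm:main}.}
Choose $\eps\to0$ with $\eps\ge n^{-1/4}$ and $u\ge\sqrt n-\eps$. Note that $\sigma(t)=O(n^{-1/2})=o(\eps)$. In the coupling of Theorem \ref{thm:iso} we have $\sqrt{\ell_t}\le\sqrt t+|h|$, and $\max|h|\le\sqrt n+\eps/2$ with high probability. So replacing $u$ by $\min\{u,\sqrt n+\eps\}$ changes both probabilities in (\ref{eq:main}) by $o(1)$. We are then in the setting (\ref{eq:setting}).

By (\ref{eq:first}), the constraints at vertices outside $W$ hold with high probability. Up to $o(1)$, the difference in (\ref{eq:main}) is therefore
\begin{equation}\label{eq:diff}
\PP\bigl(Z_1+2\sqrt n\,\sigma(t)\le0\bigr)-\PP(Y_1\le0).
\end{equation}
By compactness, every subsequence has a further subsequence along which (\ref{eq:beta}) holds and $(Y_i)$, $(Z_i)$ converge in law. Along it, $2\sqrt n\,\sigma(t)\to c_\beta$. By (\ref{eq:cox}), $y_1$ has no atom at $0$. Proposition \ref{prop:transfer} now shows that (\ref{eq:diff}) tends to zero.~$\Box$

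\medskip\noindent
{\it Proof of Corollary \ref{cor:main}.}
The union bound gives $\EE(H-\sqrt n)_+\le1/(2\sqrt n)$, so (\ref{eq:E}) implies $\EE|H-\sqrt n|\to0$. Choose $\eps\to0$ with $\PP(|H-\sqrt n|\ge\eps)\to0$. Theorem \ref{thm:main} with constant $u$ gives (i) uniformly over $y\ge\sqrt n-\eps$. For smaller $y$, both probabilities are at most their values at $\sqrt n-\eps$, which tend to zero.

For (ii), put $u:=a-\sqrt t+\sigma(t)$. By (i), $2\sqrt n(H-u)$ has the same limit law as the given sequence. In particular $u=\sqrt n+o(1)$, so (\ref{eq:setting}) holds for a suitable $\eps$. By (\ref{eq:first}), the limit law is also that of $Y_1$. Apply (\ref{eq:cox}) along a subsequence. Since $y_1$ is finite almost surely, $Q$ is a probability measure on $(0,\infty)$.~$\Box$

\medskip\noindent
{\it Proof of Theorem \ref{thm:cover}.}
We first record two tail bounds. For $s\ge0$,
\begin{equation}\label{eq:Htails}
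\PP(H^2>n+s)\le e^{-s},\qquad \PP(H^2\le n-sD)\le Ce^{-cs}.
\end{equation}
The first is the union bound. Together with $\EE H^2\ge n-D$, it gives $\EE(n-H^2)_+\le D+1$. Hence $F(y):=\PP(H\le y)$ satisfies
\[
F(\sqrt n-8D/\sqrt n)\le1/4,\qquad F(\sqrt n+1/\sqrt n)\ge3/4 .
\]
The function $F$ is log-concave by Pr\'ekopa's theorem, and the second bound follows. Below, by symmetry, we realize $H$ as $\max(-h)$ in the coupling of Theorem \ref{thm:iso}, and we identify $\Lambda_{1/2}$ with $(h')^2$.

\smallskip
\emph{Lower bound.} Take $\eta=D^8/n$. If $H>\sqrt t$ and $x$ minimizes $h$, then $\ell_t(x)=0$ and $\Lambda_{1/2}(x)=(H-\sqrt t)^2$. This has two consequences. First,
\begin{equation}\label{eq:dom}
\PP(T>t)\ge\PP(H^2>t)\quad\text{for all }t>0 .
\end{equation}
Second, by (\ref{eq:p}), for $t\ge t_0$,
\[
p(\tfrac12,t)\ge\PP(H^2>t)-\frac{\EE(H-\sqrt t)_+^2}\eta\ge\PP(H^2>t)-\frac{\EE(H^2-t)_+^2}{D^8}.
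\]
By (\ref{eq:Htails}), the last term is at most $CD^{-4}$. Therefore
\begin{equation}\label{eq:half}
p(\tfrac12,t_0)\ge1-\frac CD,\qquad\int_{t_0}^{t_1}p(\tfrac12,t)\,dt\ge\int_{t_0}^{t_1}\PP(H^2>t)\,dt-C .
\end{equation}
For $\theta\le\frac12$ we have $p(\theta,t_0)\ge p(\frac12,t_0)$ and $p(\theta,t_1)\le e^{-D}$.

Let $\kappa:=(\log n-C\log D)_+$, with $C$ as in Proposition \ref{prop:rates}(ii), and note that $\kappa\le D$. By (\ref{eq:russo}) and Propositions \ref{prop:rates}(ii) and \ref{prop:uncovered}, for $\theta\le\frac12$,
\[
\int_{t_0}^{t_1}-\partial_\theta p\,dt\ge\kappa\Bigl(p(\theta,t_0)-p(\theta,t_1)-C\frac{t_1-t_0}{D^3}\Bigr)\ge\kappa-C .
\]
Integrate over $\theta\in[0,\frac12]$. Using (\ref{eq:dom}) outside $[t_0,t_1]$ and (\ref{eq:half}) inside, we obtain
\begin{equation}\label{eq:lower}
\EE T-\EE H^2\ge\int_{t_0}^{t_1}\bigl(p(0,t)-p(\tfrac12,t)\bigr)dt-C\ge\frac12\log n-C\log D .
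\end{equation}

\smallskip
\emph{Upper bound.} Now take $\eta=1/(nD^3)$ and put $K:=\log(1+1/\eta)$. By (\ref{eq:russo}) and Proposition \ref{prop:rates}(i), the function $\theta\mapsto p(\theta,t+K(\frac12-\theta))$ is nondecreasing. Hence $\PP(T-K/2>t)\le p(\frac12,t)$.

Put $\widehat H:=H+n^{-1/2}$ and $\varphi_x:=\sqrt t+h_x$. If $\widehat H^2\le t$, then $\varphi_x\ge n^{-1/2}$ for all $x$. By (\ref{eq:p}) and a Gaussian integral,
\begin{align*}
p(\tfrac12,t)-\PP(\widehat H^2>t)&\le\sum_x\EE\bigl[e^{-\varphi_x^2/\eta};\ \varphi_x\ge n^{-1/2}\bigr]\\
&\le e^{-D^3/2}\sum_x\EE e^{-\varphi_x^2/(2\eta)}\le\exp\Bigl\{-\frac{D^3}2+n-\frac t{1+2\eta}\Bigr\}.
\end{align*}
The integral of the last expression over $[t_0,\infty)$ is at most $C$. By (\ref{eq:Htails}), so is $\int_{-\infty}^{t_0}\PP(\widehat H^2\le t)\,dt$. It follows that
\[
\int_{\mathbb R}\bigl(\PP(T-K/2>t)-\PP(\widehat H^2>t)\bigr)_+dt\le C .
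\]

\smallskip
\emph{Conclusion.} In the quantile coupling of $T$ and $H$, the last display gives
\[
\EE|T-K/2-\widehat H^2|\le2C+\EE\widehat H^2-\EE T+K/2 .
\]
We have $0\le\widehat H^2-H^2$, $\EE[\widehat H^2-H^2]\le3$, and $|K-\log n|\le C\log D$. Together with (\ref{eq:lower}), these bounds prove (\ref{eq:cover}).

Finally, $\tau$ is a subordinator with $\EE\tau(t)=m(V)t$, so Wald's identity gives $\EE\tau(T)=m(V)\EE T$. The time $\tau(T)$ is the first return to $\rho$ after covering. By the commute time identity, all expected hitting times are at most $2m(V)$. Hence $|t_{\rm cov}/m(V)-\EE T|\le C$. The Gaussian Poincar\'e inequality gives $0\le\EE H^2-M^2\le1/2$. So (\ref{eq:tcov}) follows from (\ref{eq:cover}).~$\Box$

\end{document}
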